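\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[A short proof of a mass threshold]{A short proof of the mass threshold for a chemotaxis system with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chemotaxis - critical mass - heat semigroup - infinite time blowup}
\subjclass{35B40 - 35B44 - 35M33 - 35Q92}

\begin{abstract}
Lauren\c{c}ot proved that the solutions to a planar chemotaxis system with indirect signal production are global, that they are bounded below a critical mass, and that some are unbounded above it, a discrete set of masses being left aside. These results are given a shorter proof. A single inequality, linear in the supremum norms of the two densities, yields both global existence and boundedness. Unboundedness is reduced to a lower bound for the normalizing constant of stationary solutions, which follows from Jensen's inequality and an integration by parts.
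\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

In models for the aggregation of the mountain pine beetle \cite{STP2013}, flying insects with density $u$ are attracted by a pheromone with concentration $w$, which is released only by the insects that have nested. Writing $v$ for the density of the latter, one is led to
\begin{subequations}\label{sys}
\begin{align}
\partial_t u & = \dv(\nabla u - u\nabla w) && \text{in } (0,\infty)\times\Omega\,, \label{sysu}\\
\nu\varepsilon\partial_t v & = u-v && \text{in } (0,\infty)\times\Omega\,, \label{sysv}\\
\nu\partial_t w & = D\Delta w-\delta w+v && \text{in } (0,\infty)\times\Omega\,, \label{sysw}\\
\nabla u\cdot\mathbf{n} & = \nabla w\cdot\mathbf{n} = 0 && \text{on } (0,\infty)\times\partial\Omega\,, \\
(u,v,w)(0) & = (u^{in},v^{in},w^{in}) && \text{in } \Omega\,,
\end{align}
\end{subequations}
where $\Omega\subset\mathbb{R}^2$ is a bounded domain with smooth boundary and $\nu,\varepsilon,D,\delta>0$.

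For radially symmetric solutions to a variant of \eqref{sys} with an elliptic equation for $w$, Tao \& Winkler \cite{TW2017} discovered a critical mass which governs blowup in infinite time. Lauren\c{c}ot \cite{La2019} established the same phenomenon for \eqref{sys} in an arbitrary domain. The purpose of this note is to give simpler proofs of his three theorems, with unchanged assumptions and conclusions.

Let $W^s_{3,\mathcal{B}}(\Omega)$ be the space of $z\in W_3^s(\Omega)$ with $\nabla z\cdot\mathbf{n}=0$ on $\partial\Omega$ if $s\in(4/3,2]$, and the whole of $W_3^s(\Omega)$ if $s\in(-2/3,4/3)$. We fix $\theta\in(5/6,1)$ and put, for $M\ge0$,
\begin{equation*}
\mathcal{I}_{M,\theta} := \left\{ (u,v,w)\in W^{2\theta}_{3,\mathcal{B}}(\Omega)\times W^1_3(\Omega)\times W^2_{3,\mathcal{B}}(\Omega)\ :\ u,v,w\ge0\,,\ \|u\|_1=M \right\}.
\end{equation*}
A weak solution in $W_3^1$ is a triple which is continuous in time with values in $W_3^1(\Omega;\mathbb{R}^3)$ and satisfies \eqref{sys} when tested against $W^1_{3/2}(\Omega)$. The first result is global well-posedness.

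\begin{theorem}\label{thm1}
Each $(u^{in},v^{in},w^{in})\in\mathcal{I}_{M,\theta}$ gives rise to exactly one weak solution in $W_3^1$ to \eqref{sys} on $[0,\infty)$. It takes its values in $\mathcal{I}_{M,\theta}$, and
\begin{equation}\label{reg}
\begin{split}
u &\in C([0,\infty);W^{2\theta}_{3,\mathcal{B}}(\Omega))\cap C^1([0,\infty);W^{2\theta-2}_{3,\mathcal{B}}(\Omega))\,,\\
u &\in C((0,\infty);W^{2}_{3,\mathcal{B}}(\Omega))\cap C^1((0,\infty);L_3(\Omega))\,,\\
v &\in C^1([0,\infty);W_3^1(\Omega))\,,\\
w &\in C([0,\infty);W^{2}_{3,\mathcal{B}}(\Omega))\cap C^1([0,\infty);L_3(\Omega))\,.
\end{split}
\end{equation}
In addition, there is $C>0$ such that $\|u(t)\|_\infty\le Ce^{Ct}$ for $t\ge0$.
\end{theorem}

The exponential bound is not part of the statement in \cite{La2019} and is a by-product of the proof. For the large time behaviour we distinguish two cases, each with its own critical mass:
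\begin{itemize}
\item[(a)] $\Omega$ and the initial data are arbitrary, and $M_c:=4\pi D$;
\item[(b)] $\Omega$ is a disc centered at the origin, the initial data are radially symmetric, and $M_c:=8\pi D$.
\end{itemize}
In case~(b), the solution remains radially symmetric by uniqueness.

\begin{theorem}\label{thm2}
In both cases, if $M\in(0,M_c)$, then the solutions starting in $\mathcal{I}_{M,\theta}$ satisfy
\begin{equation}\label{bdd}
\sup_{t\ge0}\left\{\|u(t)\|_\infty+\|v(t)\|_\infty+\|w(t)\|_{W^1_\infty}\right\}<\infty\,.
\end{equation}
\end{theorem}

In \cite{La2019}, Theorems~\ref{thm1} and~\ref{thm2} are reached through two separate chains of a priori estimates. These call upon Amann's theory of partially diffusive quasilinear systems, the Biler--Hebisch--Nadzieja inequality, and Moser iteration. Here both chains are replaced by Lemma~\ref{lemkey}, which states that
\begin{equation*}
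\sup_{[0,t]}\|u\|_\infty\le C\Big(1+k^2+\sup_{[0,t]}\|(v-k)_+\|_1\ \sup_{[0,t]}\|v\|_\infty\Big)\,,\qquad k\ge0\,.
\end{equation*}
The choice $k=0$ and Gronwall's lemma give global existence, while a large $k$ gives boundedness whenever $u$ is uniformly integrable. Combining Duhamel's formula with mass conservation is a familiar device \cite{BBTW2015}, and uniform integrability is known from Cao \cite{Ca2017} to prevent blowup in the Keller--Segel system. The point is that the scale-invariant form of the estimate is linear in $\|v\|_\infty$, so that no bootstrap is needed.

Uniform integrability is obtained, as in \cite{GZ1998,La2019,NSY1997}, from the Moser--Trudinger inequality and a Liapunov functional. With
\begin{equation*}
Aw:=-D\Delta w+\delta w\,,\qquad Q(w):=D\|\nabla w\|_2^2+\delta\|w\|_2^2\,,
\end{equation*}
the functional found in \cite{La2019} is, up to an additive constant,
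\begin{equation*}
\mathcal{E}(u,v,w):=\mathcal{E}_0(u,w)+\frac\varepsilon2\|Aw-v\|_2^2\,,\qquad
\mathcal{E}_0(u,w):=\int_\Omega(u\ln u-uw)\rd x+\frac{Q(w)}2\,.
\end{equation*}

The last result concerns supercritical masses.

\begin{theorem}\label{thm3}
Let $M>M_c$ and, in case~(a), let $M\notin4\pi D\mathbb{N}$. Then $\mathcal{I}_{M,\theta}$ contains initial data, radially symmetric in case~(b), for which
\begin{equation*}
\limsup_{t\to\infty}\|u(t)\|_\infty=\infty\,.
\end{equation*}
\end{theorem}

We keep the idea of Horstmann \& Wang \cite{HW2001}, also followed in \cite{La2019}, that a bounded solution with very negative energy would produce a stationary solution which cannot exist. The two main ingredients are imported in \cite{La2019} from \cite{Ho2002,HW2001}: a lower bound for the energy of stationary solutions, which rests on a blowup analysis, and the energy asymptotics of a family of bubbles. Neither is used below. Recently, Li \& Li \cite{LL2026} have followed the same strategy for the model of \cite{TW2017}. They also reach the multiples of the critical mass, which are not considered here, by appealing to the finer pointwise blowup estimates of \cite{Li1999}.

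A stationary solution has the form $u=v=\lambda e^w$, and we only keep track of the number $\lambda$. Low energy forces $\lambda$ to be small. When $\lambda\to0$, one application of Jensen's inequality, borrowed from Brezis \& Merle \cite{BM1991}, shows that \emph{all} the mass gathers at finitely many points. There is thus no compactness alternative to discuss and no residual mass to rule out. The mass of each point is then computed by the reflection and symmetrization technique of Senba, Suzuki, and Ohtsuka \cite{OS2003,SS2000,SS2001}. The quantization itself is well known \cite{SS2000,WW2002}, but the case we need is proved in full in about a page, for (a) and (b) at once. Finally, any sufficiently concentrated bump provides initial data with low energy.

Apart from textbook material, the only results used without proof are the properties of the linear heat equation listed in Section~\ref{s2} and the Moser--Trudinger inequalities \eqref{mt1}--\eqref{mt2}.

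%%%%%%%%%%%%%%%%
\section{Global existence}\label{s2}
%%%%%%%%%%%%%%%%

In Sections~\ref{s2} and~\ref{s3}, initial data in $\mathcal{I}_{M,\theta}$ are fixed, and $C$ denotes positive constants which depend only on them, on $\Omega$, and on the parameters, unless otherwise indicated.

We regard $\Delta$ and $A$ as operators in $L_3(\Omega)$ with domain $W^2_{3,\mathcal{B}}(\Omega)$. The semigroup $(e^{t\Delta})_{t\ge0}$ is analytic, positive, symmetric, and contractive for every $L_p$-norm. By \cite[Lemma~1.3]{Wi2010}, for $1\le q\le p\le\infty$ and $t>0$,
\begin{equation}\label{heat}
\|e^{t\Delta}z\|_p\le C\big(1+t^{\frac1p-\frac1q}\big)\|z\|_q\,,\qquad
\|\nabla e^{t\Delta}z\|_p\le Ct^{-\frac12+\frac1p-\frac1q}\|z\|_q\,.
\end{equation}
Next, let $B\in\{-\Delta,A/\nu\}$, $z_0\in L_3(\Omega)$, and $f\in C([0,T];L_3(\Omega))$. The mild solution to $z'+Bz=f$, $z(0)=z_0$, has the following properties, see \cite{Am1993}, \cite[Chapter~4]{Lu1995}, and \cite[Chapter~4]{Pa1983}.
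\begin{itemize}
\item[(L1)] If $s\in\{1,2\theta\}$ and $z_0\in W^s_{3,\mathcal{B}}(\Omega)$, then $z$ is continuous on $[0,T]$ and locally H\"older continuous on $(0,T]$ with values in that space.
\item[(L2)] If $f$ is locally H\"older continuous on $(0,T]$, then $z$ belongs to $C^1((0,T];L_3(\Omega))$ and to $C((0,T];W^2_{3,\mathcal{B}}(\Omega))$.
\item[(L3)] If $f\in C^1([0,T];L_3(\Omega))$ and $z_0\in W^2_{3,\mathcal{B}}(\Omega)$, then the conclusion of (L2) holds on $[0,T]$, and $z'$ is the mild solution with source $f'$ and initial value $f(0)-Bz_0$.
\end{itemize}

\subsection{Local existence}

The integral form of \eqref{sys} is
\begin{subequations}\label{duh}
\begin{align}
u(t)&=e^{t\Delta}u^{in}-\int_0^te^{(t-s)\Delta}\dv(u\nabla w)(s)\rd s\,,\label{duhu}\\
v(t)&=e^{-t/(\nu\varepsilon)}v^{in}+\frac1{\nu\varepsilon}\int_0^te^{-(t-s)/(\nu\varepsilon)}u(s)\rd s\,,\label{duhv}\\
w(t)&=e^{-tA/\nu}w^{in}+\frac1\nu\int_0^te^{-(t-s)A/\nu}v(s)\rd s\,,\label{duhw}
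\end{align}
\end{subequations}
and it is solved by the contraction principle.

\begin{proposition}\label{proploc}
There is a unique maximal weak solution in $W_3^1$ to \eqref{sys}. On its interval of existence $[0,T_m)$, it has the regularity \eqref{reg} and takes its values in $\mathcal{I}_{M,\theta}$. If $T_m<\infty$, then $\|u\|_\infty$ is unbounded on $[0,T_m)$.
\end{proposition}

\begin{proof}
Given $u\in C([0,T];W_3^1(\Omega))$, define $v$ and $w$ by \eqref{duhv} and \eqref{duhw}. Then $v\in C^1([0,T];W_3^1(\Omega))$. Estimating $\partial_tw$ by (L3) and using $Aw=v-\nu\partial_tw$, we find
\begin{equation}\label{w23}
\|w(t)\|_{W_3^2}\le C(T)\Big(1+\sup_{[0,t]}\|u\|_3\Big)\,,\qquad t\in[0,T]\,,
\end{equation}
with $C(T)$ non-decreasing in $T$. The map $u\mapsto w$ is affine, so that differences obey the same estimate without the term $1$. Also, since $W_3^1(\Omega)\subset L_\infty(\Omega)$,
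\begin{equation}\label{bil}
\|\dv(u\nabla w)\|_3\le C\|u\|_{W_3^1}\|w\|_{W_3^2}\,.
\end{equation}
By \eqref{heat} with $p=q=3$, the right-hand side of \eqref{duhu} is therefore a contraction on the closed unit ball of $C([0,T];W_3^1(\Omega))$ centered at $t\mapsto e^{t\Delta}u^{in}$, for some $T>0$ depending only on a bound for the data in $W_3^1\times W_3^1\times W_3^2$. Weak solutions to the linear heat equation being unique, the weak solutions to \eqref{sys} are exactly the solutions to \eqref{duh}. This gives the unique maximal solution.

If $T_m<\infty$ and $u$ is bounded, then $w$ is bounded in $W_3^2(\Omega)$ by \eqref{w23}. By \eqref{duhu}, \eqref{bil}, and the singular Gronwall lemma, $u$ is bounded in $W_3^1(\Omega)$, and so is $v$. The solution then extends beyond $T_m$, a contradiction.

As for regularity, $u\in C([0,T_m);W^{2\theta}_{3,\mathcal{B}}(\Omega))$ by (L1), so that the right-hand side of \eqref{sysu} is continuous on $[0,T_m)$ with values in $W^{2\theta-2}_{3,\mathcal{B}}(\Omega)$. By (L1) again, $u$ and $\partial_tv$ are locally H\"older continuous in $W_3^1(\Omega)$ for $t>0$. Hence (L3) and (L2) give
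\begin{equation}\label{wt}
\partial_tw\in C^1((0,T_m);L_3(\Omega))\cap C((0,T_m);W^2_{3,\mathcal{B}}(\Omega))\,.
\end{equation}
Thus $\dv(u\nabla w)$ is locally H\"older continuous in $L_3(\Omega)$ for $t>0$, and (L2) applies to $u$.

Finally, testing \eqref{sysu} with the negative part of $u$ gives $\frac{\mathrm{d}}{\mathrm{d}t}\|u_-\|_2^2\le\|\nabla w\|_\infty^2\|u_-\|_2^2$. Hence $u\ge0$, and $v,w\ge0$ by \eqref{duhv}--\eqref{duhw}. Integration of \eqref{sysu} shows that $\|u(t)\|_1=M$.
\end{proof}

\subsection{An estimate in $L_\infty(\Omega)$}

For $t\in[0,T_m)$ and $k\ge0$, put
\begin{align*}
U(t)&:=\sup_{[0,t]}\|u\|_\infty\,, & V(t)&:=\sup_{[0,t]}\|v\|_\infty\,,\\
G(t)&:=\sup_{[0,t]}\|\nabla w\|_\infty\,, & R_k(t)&:=\sup_{[0,t]}\|(v-k)_+\|_1\,.
\end{align*}
Formula \eqref{duhv} expresses $v(t)$ as an average of $v^{in}$ and of the past values of $u$. By convexity,
\begin{equation}\label{conv}
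V(t)\le\max\{\|v^{in}\|_\infty,U(t)\}\,,\qquad
R_k(t)\le\max\Big\{\|(v^{in}-k)_+\|_1,\ \sup_{[0,t]}\|(u-k)_+\|_1\Big\}\,.
\end{equation}

\begin{lemma}\label{lemkey}
There is $C_1>0$ such that, for all $t\in[0,T_m)$ and $k\ge0$,
\begin{equation*}
U(t)+G(t)^2\le C_1\left(1+k^2+R_k(t)V(t)\right).
\end{equation*}
\end{lemma}

\begin{proof}
We use twice the identity
\begin{equation}\label{min}
\int_0^\infty\min\{a\sigma^{-1/2},b\sigma^{-3/2}\}\rd\sigma=4\sqrt{ab}\,,\qquad a,b\ge0\,.
\end{equation}
Let $s\in[0,t]$ and $F:=(u\nabla w)(s)$. As $F\cdot\mathbf{n}=0$, we have
\begin{equation*}
\int_\Omega\varphi\, e^{\sigma\Delta}\dv F\rd x=-\int_\Omega F\cdot\nabla e^{\sigma\Delta}\varphi\rd x\,,\qquad\varphi\in C_c^\infty(\Omega)\,.
\end{equation*}
Since $\|F\|_\infty\le U(t)G(t)$ and $\|F\|_1\le MG(t)$, the gradient estimate in \eqref{heat} with $q=1$ and $p\in\{1,\infty\}$ gives
\begin{equation*}
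\|e^{\sigma\Delta}\dv F\|_\infty\le CG(t)\min\{U(t)\sigma^{-1/2},M\sigma^{-3/2}\}\,.
\end{equation*}
By \eqref{duhu} and \eqref{min}, $U\le\|u^{in}\|_\infty+CG\sqrt{MU}$, whence
\begin{equation}\label{UG}
U\le C(1+G^2)\,.
\end{equation}

Next, split $v=\min\{v,k\}+(v-k)_+$. The gradient estimate with $p=\infty$ and $q\in\{1,\infty\}$ gives
\begin{equation*}
\|\nabla e^{-\sigma A/\nu}v(s)\|_\infty\le Ck\sigma^{-1/2}e^{-\delta\sigma/\nu}+C\min\{V(t)\sigma^{-1/2},R_k(t)\sigma^{-3/2}\}\,.
\end{equation*}
The first term on the right-hand side of \eqref{duhw} is bounded in $W_3^2(\Omega)\subset W_\infty^1(\Omega)$, uniformly in time. Therefore $G\le C(1+k+\sqrt{R_kV})$ by \eqref{min}, and the lemma follows from \eqref{UG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{conv}, $R_0\le\max\{\|v^{in}\|_1,M\}$. Lemma~\ref{lemkey} with $k=0$ and \eqref{duhv} then give
\begin{equation*}
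U(t)\le C(1+V(t))\le C+C\int_0^tU(s)\rd s\,,\qquad t\in[0,T_m)\,.
\end{equation*}
Thus $U(t)\le Ce^{Ct}$, and $T_m=\infty$ by Proposition~\ref{proploc}.
\end{proof}

The same lemma contains a criterion for boundedness.

\begin{corollary}\label{corui}
If $\sup_{t\ge0}\|(u(t)-k)_+\|_1\to0$ as $k\to\infty$, then \eqref{bdd} holds.
\end{corollary}

\begin{proof}
By \eqref{conv}, we may fix $k\ge\|v^{in}\|_\infty$ such that $C_1R_k\le1/2$ and $V\le k+U$ on $[0,\infty)$. Lemma~\ref{lemkey} gives $U/2+G^2\le C_1(1+k^2)+k/2$. Hence $U$, $G$, and $V$ are bounded, and $\|w(t)\|_\infty\le\|w^{in}\|_\infty+V(t)/\delta$ by \eqref{duhw}.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Bounded solutions}\label{s3}
%%%%%%%%%%%%%%%%

From now on $M>0$. We write $J:=\nabla u-u\nabla w$ and $\mathcal{E}^{in}:=\mathcal{E}(u^{in},v^{in},w^{in})$.

\subsection{A Liapunov functional}

The following weak form of the energy identity of \cite{La2019} is all we need.

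\begin{lemma}\label{lemen}
For $t\ge0$,
\begin{equation*}
\mathcal{E}(u(t),v(t),w(t))+\int_0^t\left(\frac{\|J\|_1^2}{2M}+\nu\|\partial_tw\|_2^2\right)\mathrm{d}s\le\mathcal{E}^{in}\,.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{sysv}, \eqref{sysw}, and \eqref{wt}, $u=(1+\nu\varepsilon\partial_t)(\nu\partial_tw+Aw)$ for $t>0$. Hence
\begin{equation*}
\int_\Omega u\,\partial_tw\rd x=\frac12\frac{\mathrm{d}}{\mathrm{d}t}\left(Q(w)+\varepsilon\|\nu\partial_tw\|_2^2\right)+\nu\|\partial_tw\|_2^2+\nu\varepsilon Q(\partial_tw)\,,
\end{equation*}
where $\nu\partial_tw=v-Aw$. For $\eta>0$, \eqref{sysu} and the Young and Cauchy--Schwarz inequalities give
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\int_\Omega\left[(u+\eta)\ln(u+\eta)-uw\right]\mathrm{d}x+\int_\Omega u\,\partial_tw\rd x
&=-\int_\Omega\frac{J\cdot(J-\eta\nabla w)}{u+\eta}\rd x\\
&\le-\frac{\|J\|_1^2}{2(M+\eta|\Omega|)}+\frac\eta2\|\nabla w\|_2^2\,.
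\end{align*}
Insert the first formula in the second, integrate in time, and let $\eta\to0$.
\end{proof}

We also note that Jensen's inequality, applied to $r\mapsto r\ln r$, the function $ue^{-z}$, and the probability measure $e^z\rd x/\|e^z\|_1$, reads
\begin{equation}\label{jensen}
\int_\Omega(u\ln u-uz)\rd x\ge M\ln\frac{M}{\|e^z\|_1}\,,\qquad z\in L_\infty(\Omega)\,.
\end{equation}

\subsection{A time-independent entropy estimate}

The Moser--Trudinger inequalities of Chang \& Yang \cite[Proposition~2.3]{CY1988} (see also \cite{GZ1998}) and of Moser \cite{Mo1971} provide a constant $K_0$, depending only on $\Omega$, such that
\begin{align}
\ln\|e^z\|_1&\le\frac{\|\nabla z\|_2^2}{8\pi}+\frac{\|z\|_1}{|\Omega|}+K_0\,, && z\in W_2^1(\Omega)\,,\label{mt1}\\
\ln\|e^z\|_1&\le\frac{\|\nabla z\|_2^2}{16\pi}+K_0\,, && z\in W_2^1(\Omega)\,,\ z|_{\partial\Omega}=0\,.\label{mt2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm2}]
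Fix $p\in(1,M_c/M)$. In case~(a), apply \eqref{mt1} to $pw(t)$. In case~(b), the trace of $w(t)$ is a constant $c(t)$ with $|c(t)|\le C\|w(t)\|_{W_2^1}$, and we apply \eqref{mt2} to $p(w(t)-c(t))$. In both cases,
\begin{equation*}
\ln\|e^{pw}\|_1\le\frac{p^2}{2M_c}Q(w)+C\left(1+\sqrt{Q(w)}\right).
\end{equation*}
We use \eqref{jensen} with $z=pw$ to bound $\int_\Omega uw\rd x$ from above, and Lemma~\ref{lemen} gives
\begin{equation*}
\mathcal{E}^{in}\ge\mathcal{E}_0(u,w)\ge\Big(1-\frac1p\Big)\int_\Omega u\ln u\rd x+\frac12\Big(1-\frac{pM}{M_c}\Big)Q(w)-C\left(1+\sqrt{Q(w)}\right).
\end{equation*}
Consequently $\int_\Omega u\ln u\rd x\le C$ for all times. Since $r\ln r\ge-1$, it follows that $\|(u-k)_+\|_1\le C/\ln k$ for $k>1$, and Corollary~\ref{corui} applies.
\end{proof}

\subsection{Stabilization}

Let $\mathcal{S}_M$ be the set of pairs $(\lambda,w)\in(0,\infty)\times W^2_{3,\mathcal{B}}(\Omega)$ such that
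\begin{equation}\label{stat}
Aw=\lambda e^w\,,\qquad\lambda\|e^w\|_1=M\,,
\end{equation}
with $w$ radially symmetric in case~(b).

\begin{proposition}\label{propstab}
If $u$ is bounded on $(0,\infty)\times\Omega$, then there is $(\lambda,w_*)\in\mathcal{S}_M$ with $M\ln\lambda\le\mathcal{E}^{in}$.
\end{proposition}

\begin{proof}
Corollary~\ref{corui} gives \eqref{bdd}, so that $\mathcal{E}$ is bounded from below along the solution. For $j\in\mathbb{N}$ and $s\in[0,1]$, put $(u_j,v_j,w_j,J_j)(s):=(u,v,w,J)(j+s)$. By Lemma~\ref{lemen}, $J_j\to0$ in $L_1((0,1)\times\Omega)$ and $\partial_sw_j\to0$ in $L_2((0,1)\times\Omega)$. By \eqref{bdd}, the trajectory of $w$ is relatively compact in $C(\bar\Omega)$. Along a subsequence, $w_j$ thus converges uniformly to a Lipschitz function $w_*$ which does not depend on $s$, and $(u_j,v_j,\nabla w_j)$ converges weakly-$*$ in $L_\infty$ to some $(u_*,v_*,\nabla w_*)$.

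In the limit, \eqref{sysw} becomes the weak form of $Aw_*=v_*$. Hence $v_*$ does not depend on $s$, and $w_*\in W^2_{3,\mathcal{B}}(\Omega)$. Then \eqref{sysv} gives $u_*=v_*$. Since $\nabla(u_je^{-w_j})=e^{-w_j}J_j\to0$ in $L_1$, the function $u_*e^{-w_*}$ is a constant $\lambda$. As $\|u_*\|_1=M$, we obtain $(\lambda,w_*)\in\mathcal{S}_M$. Finally, by \eqref{jensen} and Lemma~\ref{lemen},
\begin{equation*}
M\ln\frac{M}{\|e^{w(j)}\|_1}\le\mathcal{E}_0(u(j),w(j))\le\mathcal{E}^{in}\,,
\end{equation*}
and the left-hand side tends to $M\ln\lambda$ along the subsequence.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Unbounded solutions}\label{s4}
%%%%%%%%%%%%%%%%

In view of Proposition~\ref{propstab}, two facts remain to be shown: $\lambda$ stays away from zero on $\mathcal{S}_M$, and $\mathcal{E}^{in}$ can be made arbitrarily negative. The constants $C$ in this section do not depend on $j$ or $\eta$.

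\begin{proposition}\label{propq}
If $M$ is as in Theorem~\ref{thm3}, then $\lambda_M:=\inf\{\lambda\,:\,(\lambda,w)\in\mathcal{S}_M\}>0$.
\end{proposition}

\begin{proof}
Suppose that $(\lambda_j,w_j)\in\mathcal{S}_M$ and $\lambda_j\to0$. After extraction, $u_j:=\lambda_je^{w_j}$ converges weakly-$*$ to a non-negative measure $\mu$ on $\bar\Omega$ with mass $M$. By \eqref{heat} with $(p,q)=(3,1)$, the functions
\begin{equation*}
w_j=A^{-1}u_j=\int_0^\infty e^{-\delta t}e^{Dt\Delta}u_j\rd t
\end{equation*}
are bounded in $L_3(\Omega)$.

\medskip
\noindent-- Step~1: Local form of the equation. Let $x_0\in\bar\Omega$ and $B_r:=\{y\in\mathbb{R}^2:|y|<r\}$. If $x_0\in\Omega$, put $\Phi(y):=x_0+ry$ with $r>0$ small, and $m:=\mu(\{x_0\})/D$.

If $x_0\in\partial\Omega$, let $\Phi$ be a conformal diffeomorphism from $\bar B_2\cap\{y_2\ge0\}$ onto a neighbourhood of $x_0$ in $\bar\Omega$, which sends $0$ to $x_0$ and the diameter into $\partial\Omega$. It is obtained from the Riemann map of a smooth simply connected subdomain which coincides with $\Omega$ near $x_0$; this map is smooth up to the boundary with non-vanishing derivative \cite[Theorems~3.5 \&~3.6]{Po1992}. We extend $\Phi$ to $\bar B_2$ by $\Phi(y_1,-y_2):=\Phi(y_1,y_2)$. The image is now covered twice, and we put $m:=2\mu(\{x_0\})/D$.

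In either situation, $\gamma:=|\det\nabla\Phi|$ is positive and Lipschitz continuous on $\bar B_2$, and a dilation of $y$ makes $\Phi(\bar B_2)$ as small as we wish. Define
\begin{equation*}
W_j:=w_j\circ\Phi\,,\qquad\rho_j:=\frac\gamma D\,u_j\circ\Phi\,,\qquad P_j(y):=-\frac1{2\pi}\int_{B_2}\rho_j(z)\ln|y-z|\rd z\,.
\end{equation*}
Conformality and \eqref{stat} give $-\Delta W_j=\rho_j-\delta\gamma W_j/D$ in $B_2$; the reflection creates no term on the diameter, because of the Neumann condition. Since $m_j:=\int_{B_2}\rho_j\rd y\le2M/D$, the potentials $P_j$ are bounded in $L_3(B_2)$. So $W_j-P_j$ and its Laplacian $\delta\gamma W_j/D$ are bounded in $L_3(B_2)$. By interior elliptic regularity, $W_j-P_j$ is bounded in $W_3^2(B_1)\subset W_\infty^1(B_1)$. With $h_j:=W_j-P_j+\ln(\gamma/D)$, we arrive at
\begin{equation}\label{loc}
\rho_j=\lambda_je^{P_j+h_j}\;\text{ in }\;B_1\,,\qquad\|h_j\|_{W_\infty^1(B_1)}\le C\,.
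\end{equation}

\medskip
\noindent-- Step~2: The support of $\mu$ is finite. Assume that $m<4\pi$, and take $\Phi(\bar B_2)$ so small that $\limsup_jm_j<4\pi$. Jensen's inequality for the probability measure $\rho_j\rd z/m_j$ gives
\begin{equation*}
e^{P_j(y)}\le\int_{B_2}|y-z|^{-m_j/(2\pi)}\,\frac{\rho_j(z)}{m_j}\rd z\,.
\end{equation*}
Since $\limsup_jm_j/(2\pi)<2$, integration in $y$ and \eqref{loc} show that $\int_{B_1}\rho_j\rd y\le C\lambda_j$ for large $j$. Thus $\mu$ vanishes near $x_0$. Every point in the support of $\mu$ therefore carries a mass of at least $2\pi D$, and there are only finitely many such points.

\medskip
\noindent-- Step~3: The mass of an atom. Let $x_0$ lie in the support of $\mu$, and take $\Phi(\bar B_2)$ so small that it contains no other point of the support. Then $m>0$, and $\rho_j$ converges weakly-$*$ on $\bar B_2$ to the point mass $m$ at the origin. Choose $X\in C_c^\infty(B_1;\mathbb{R}^2)$ with $X(y)=y$ near the origin. By \eqref{loc}, $\nabla\rho_j=\rho_j\nabla(P_j+h_j)$. Multiplying by $X$, integrating by parts, and symmetrizing in $(y,z)$, we obtain
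\begin{equation*}
\int_{B_2}\rho_j\left(\dv X+X\cdot\nabla h_j\right)\mathrm{d}y=\frac1{4\pi}\int_{B_2}\int_{B_2}\frac{(X(y)-X(z))\cdot(y-z)}{|y-z|^2}\,\rho_j(y)\rho_j(z)\rd y\rd z\,.
\end{equation*}
The quotient is bounded and equals $1$ near $(0,0)$, while $|X\cdot\nabla h_j|\le C|y|$. Letting $j\to\infty$ gives $2m=m^2/(4\pi)$, that is, $m=8\pi$.

\medskip
Hence $\mu$ is a finite sum of point masses, equal to $8\pi D$ in $\Omega$ and to $4\pi D$ on $\partial\Omega$. In particular $M\in4\pi D\mathbb{N}$, which is excluded in case~(a). In case~(b), the finite support of $\mu$ is invariant under rotations and so reduces to the origin. Then $M=8\pi D$, which is excluded as well.
\end{proof}

The low energy data have to be non-negative, a requirement discussed in \cite{FJ2022}. It is automatically met if we prescribe $u$ rather than $w$, and use Moser's truncated logarithm \cite{Mo1971} only as a competitor.

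\begin{proposition}\label{propdata}
If $M>M_c$, then there are $(u_\eta,v_\eta,w_\eta)\in\mathcal{I}_{M,\theta}$, radially symmetric in case~(b), such that $\mathcal{E}(u_\eta,v_\eta,w_\eta)\to-\infty$ as $\eta\to0$.
\end{proposition}

\begin{proof}
Take $x_0\in\partial\Omega$ and $\omega:=\pi$ in case~(a), and $x_0:=0$ and $\omega:=2\pi$ in case~(b). Then $M_c=4\omega D$ and, $\partial\Omega$ being smooth, the set $\{x\in\Omega:|x-x_0|=r\}$ has length at most $\omega r+Cr^2$. For small $\eta>0$, choose a smooth function $u_\eta$ with compact support in $\{x\in\Omega:|x-x_0|<\eta\}$, radially symmetric in case~(b), such that $0\le u_\eta\le C\eta^{-2}$ and $\|u_\eta\|_1=M$. Put
\begin{equation*}
v_\eta:=u_\eta\,,\qquad w_\eta:=A^{-1}u_\eta\ge0\,,\qquad z_\eta(x):=-4\ln\max\{|x-x_0|,\eta\}\,.
\end{equation*}
Then $(u_\eta,v_\eta,w_\eta)\in\mathcal{I}_{M,\theta}$, and
\begin{equation*}
\int_\Omega u_\eta\ln u_\eta\rd x\le2M|\ln\eta|+C\,,\quad\int_\Omega u_\eta z_\eta\rd x=4M|\ln\eta|\,,\quad Q(z_\eta)\le16\omega D|\ln\eta|+C\,,
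\end{equation*}
the last bound being computed in polar coordinates. Since $Aw_\eta=v_\eta$ and $w_\eta$ minimizes $\mathcal{E}_0(u_\eta,\cdot)$ on $W_2^1(\Omega)$,
\begin{equation*}
\mathcal{E}(u_\eta,v_\eta,w_\eta)=\mathcal{E}_0(u_\eta,w_\eta)\le\mathcal{E}_0(u_\eta,z_\eta)\le-2(M-M_c)|\ln\eta|+C\,.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Propositions~\ref{propq} and~\ref{propdata} provide initial data in $\mathcal{I}_{M,\theta}$, radially symmetric in case~(b), with $\mathcal{E}^{in}<M\ln\lambda_M$. By Proposition~\ref{propstab}, $u$ is unbounded on $(0,\infty)\times\Omega$. It is bounded on bounded time intervals by Theorem~\ref{thm1}, and therefore $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$.
\end{proof}

\end{document}
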